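\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}^\infty(M,\mu)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A Short Construction of Smooth Pseudo-Rotations Isomorphic to Circle Rotations of Rationally Independent Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $S_t$ be an effective volume-preserving circle action on a compact connected manifold of dimension at least two. Benhenda proved that, for a dense set of couples $(\alpha,\beta)$, some smooth limit of conjugates of $S_\alpha$ is metrically isomorphic to the circle rotation $R_\beta$, and that the two angles can be made rationally dependent or independent at will. We give a short proof. The isomorphism is carried along as an extra coordinate in a Baire category argument, and the density step comes from one explicit formula. No derivative estimates or nested partitions are needed.

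\section{Introduction}

A pseudo-rotation of the closed annulus turns all its orbits at the same asymptotic speed $\alpha$. How much of the rigid rotation $S_\alpha$ it must retain is a question studied in \cite{BCLP}. When a pseudo-rotation is metrically isomorphic to a circle rotation $R_\beta$, one may ask in particular whether $\beta$ is determined by $\alpha$.

Anosov and Katok \cite{AK} gave the first smooth realizations of circle rotations on manifolds other than the circle. Fayad, Saprykina and Windsor \cite{FSW} realized every Liouville rotation in this way. In these examples $\beta=\alpha$. On the annulus, a Diophantine $\alpha$ rules out ergodicity, by a theorem of Herman \cite{FKr}. Benhenda \cite{B}, adapting his work on torus translations \cite{B2}, showed that the two angles can be unrelated. The three statements below are his. Here $\cA_\alpha$ is the class of smooth volume-preserving conjugates of $S_\alpha$, and $\overline{\cA_\alpha}$ is its closure in the smooth topology.

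\begin{theorem}\label{main}
Let $(S_t)_{t\in\T}$ be an effective smooth circle action on a smooth compact connected manifold $M$ of dimension $d\geq2$, preserving a positive smooth measure $\mu$. Given $u,v\in\T$ and $\epsilon>0$, there are a Liouville number $\alpha$ within $\epsilon$ of $u$, a number $\beta$ within $\epsilon$ of $v$, and $T\in\overline{\cA_\alpha}\subset\Diff$ metrically isomorphic to $R_\beta$. Either of the following can be required:
\begin{enumerate}
\item[(i)] $\beta=b\alpha$ for an integer $b\geq2$;
\item[(ii)] $\alpha$ and $\beta$ are rationally independent.
\end{enumerate}
\end{theorem}

In both cases $\beta$ is irrational, so $T$ is ergodic, and $\beta\neq\pm\alpha$. On products, we also control the boundary:

\begin{theorem}\label{product}
If $M=[0,1]^{d-1}\times\T$, with Lebesgue measure and $S_t(x,s)=(x,s+t)$, then in theorem \ref{main} one can take $T$ tangent to $S_\alpha$ to infinite order along $\partial M$.
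\end{theorem}

\begin{corollary}\label{annulus}
If moreover $d=2$, one can take $T$ to be a pseudo-rotation of angle $\alpha$.
\end{corollary}

The proof in \cite{B} builds five interlocked sequences of integers and a nested sequence of partitions. The conjugacy at each stage depends on the next denominator, so its derivatives have to be estimated polynomially. Rational independence is then deduced from the Katok--Stepin ergodicity criterion. We avoid all these steps by following an eigenfunction instead of partitions. Our conjugacy does not depend on the next denominator, so its size plays no role.

Several ingredients are borrowed. Baire's theorem was applied to closures of conjugacy classes in \cite[Section 7]{AK} and by Fathi and Herman \cite{FH}. Quarter turns, and their composition at successive scales, come from \cite{FSW}. Combining them with twists, and replacing a multiplier $b$ by $b+q$, are ideas of \cite{B}. Computing with discontinuous maps and smoothing them afterwards is also standard, see \cite{FSW,BK}. Our contribution is the formula of lemma \ref{conj} and the space in which Baire's theorem is applied. Realizations of rotations are not generic in the usual closures of conjugacy classes \cite[Section 2.4]{FK}, but they become generic once the eigenfunction is recorded together with the diffeomorphism.

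\subsection{Definitions}

We write $\T=\R/\Z$, $\|t\|$ for the distance from $t\in\T$ to $0$, and $\{y\}=y-\fl{y}$. Two angles are \textit{rationally independent} if $m\alpha+n\beta\neq0$ in $\T$ for every $(m,n)\in\Z^2\setminus\{0\}$. We normalize $\mu(M)=1$, and fix a complete metric $\mathrm{dist}$ for the smooth topology on $\Diff$. \textit{Effective} means that $S_t\neq\mathrm{Id}$ for $t\neq0$; the weaker convention of \cite{B} is covered in subsection \ref{kernel}.

Like \cite{B}, we use the standard coordinates for a circle action. Let $Q=(0,1)^{d-1}\times\T$.

\begin{proposition}[{\cite{FK}; see \cite[Proposition 1]{FSW}}]
Under the assumptions of theorem \ref{main}, there is a continuous map $\Gamma:[0,1]^{d-1}\times\T\to M$ that sends Lebesgue measure to $\mu$, restricts to a smooth embedding of $Q$, and satisfies $S_t\Gamma(x,s)=\Gamma(x,s+t)$.
\end{proposition}

We identify $Q$ with its image, an open set of full measure in $M$. In the setting of theorem \ref{product}, we take $\Gamma=\mathrm{Id}$. The function $\theta(x,s)=s$ is defined almost everywhere on $M$. Let $\cH\subset\Diff$ be the group of diffeomorphisms equal to the identity outside a compact subset of $Q$.

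Let $L$ be the space of Borel maps $f:M\to\T$ modulo null sets, with the complete metric $\int\|f-f'\|\,d\mu$. Fix a continuous injection $\iota:M\to\R^K$, and measure the lack of injectivity of $f\in L$ by
\[
\cE(f)=\inf_{\chi\in C(\T,\R^K)}\int_M|\iota-\chi\circ f|\,d\mu .
\]
Allowing step functions $\chi$ does not change this infimum, because continuous functions are dense in $L^1(f_*\mu)$.

\subsection{Basic steps of the proof}

The proof rests on two lemmas. The first, proved in section \ref{seciso}, says that an injective eigenfunction is the isomorphism we want.

\begin{lemma}\label{iso}
\begin{enumerate}
\item The relation $f\circ T=f+\beta$ defines a closed subset of $\Diff\times\T\times L$.
\item The function $\cE$ is upper semicontinuous on $L$.
\item If $f\circ T=f+\beta$ with $\beta$ irrational, and $\cE(f)=0$, then $f$ is a metric isomorphism from $T$ to $R_\beta$.
\end{enumerate}
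\end{lemma}

The second lemma provides nearly injective eigenfunctions. For coprime integers $b\geq1$ and $q\geq2$, define $g_{b,q}\in L$ by
\[
g_{b,q}(x,s)=\frac{b\fl{qs}+\psi_q(x)}{q},
\qquad
\psi_q(x)=\sum_{i=1}^{d-2}\frac{\fl{qx_i}}{q^i}+\frac{x_{d-1}}{q^{d-2}}\in[0,1).
\]
In dimension 2, this is just $(b\fl{qs}+x)/q$. Three properties can be read off the formula.
\begin{enumerate}
\item[(P1)] $g_{b+q,q}=g_{b,q}$.
\item[(P2)] $\|g_{b,q}-b\theta\|\leq b/q$ on $Q$, since the difference is $(\psi_q(x)-b\{qs\})/q$.
\item[(P3)] The first $d$ digits of $g_{b,q}(x,s)$ in base $q$ are
\[
(b\fl{qs}\bmod q),\ \fl{qx_1},\ \dots,\ \fl{qx_{d-1}}.
\]
As $b$ is invertible modulo $q$, the preimages of the arcs $[l/q^d,(l+1)/q^d)$ are exactly the cubes of the grid of side $1/q$ in $Q$.
\end{enumerate}

\begin{lemma}\label{conj}
Let $b\geq1$ and $q\geq2$ be coprime, and let $\delta>0$. There is $h\in\cH$, commuting with $S_{1/q}$, such that $b\theta\circ h=g_{b,q}$ outside a set of measure less than $\delta$.
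\end{lemma}

This lemma is proved in section \ref{secconj}.

\subsection{Choice of the angles: proof of theorem \ref{main}}\label{baire}

We work in the complete metric space $\Diff\times\T\times\T\times L$, whose points are written $(T,\alpha,\beta,f)$. A \textit{model of slope} $b\in\{1,2,\dots\}$ is a point
\[
z(H,\alpha,b)=\left(H^{-1}S_\alpha H,\ \alpha,\ b\alpha,\ b\theta\circ H\right),\qquad H\in\cH,\ \alpha\in\T .
\]
It depends continuously on $\alpha$. Let $X_b$ be the closure of the set of models of slope $b$, and $X_\infty$ the closure of the set of all models. The relation $f\circ T=f+\beta$ holds for models, so by lemma \ref{iso} it holds on $X_\infty$. On $X_b$ we also have $\beta=b\alpha$.

\begin{lemma}\label{dense}
Every model of slope $b$ is the limit, as $q\to\infty$ through the primes, of points $z_q\in X_b\cap X_{b+q}$ whose last coordinates $f_q$ satisfy $\cE(f_q)\to0$.
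\end{lemma}

\begin{proof}
Let the model be $z(H,\alpha,b)$. For a prime $q>b$, choose $p$ with $\|p/q-\alpha\|\leq1/q$, and put
\[
z_q=\left(H^{-1}S_{p/q}H,\ p/q,\ bp/q,\ f_q\right),\qquad f_q=g_{b,q}\circ H .
\]
By (P2), $z_q\to z(H,\alpha,b)$.

Let $c$ be $b$ or $b+q$, and let $h$ be given by lemma \ref{conj} for $c$, $q$ and $\delta$. Since $h$ commutes with $S_{p/q}$ and $cp/q=bp/q$ in $\T$, the model $z(hH,p/q,c)$ has the same first three coordinates as $z_q$. By (P1), its last coordinate equals $f_q$ outside a set of measure less than $\delta$. Letting $\delta\to0$ gives $z_q\in X_c$.

Finally, $\iota\circ H^{-1}$ is uniformly continuous in the coordinates $(x,s)$, because $\Gamma$ is continuous on a compact set. So it is uniformly within $o(1)$ of a function that is constant on each cube of the grid of side $1/q$. By (P3), that function is $\chi\circ g_{b,q}$ for a step function $\chi$. Composing with $H$ gives $\cE(f_q)\to0$.
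\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix an integer $b_0>\max(1,1/\epsilon)$. Let $X=X_{b_0}$ in case (i), and $X=X_\infty$ in case (ii). Each of the following conditions holds on a dense $G_\delta$ subset of $X$.

\begin{enumerate}
\item[(a)] \textit{$\cE(f)=0$.} The sets $\{\cE(f)<1/n\}$ are open by lemma \ref{iso}, and dense by lemma \ref{dense}.

\item[(b)] \textit{$T\in\overline{\cA_\alpha}$.} The function $\inf_{H\in\cH}\mathrm{dist}(T,H^{-1}S_\alpha H)$ is upper semicontinuous and vanishes on models. Its zero set is therefore a dense $G_\delta$.

\item[(c)] \textit{$\alpha$ is Liouville.} The Liouville numbers form a dense $G_\delta$ in $\T$, and models depend continuously on $\alpha$.

\item[(d)] \textit{In case (ii), $\alpha$ and $\beta$ are rationally independent.} For $(m,n)\neq(0,0)$, the condition $m\alpha+n\beta\neq0$ is open; we check that it is dense. By lemma \ref{dense}, a nonempty open subset of $X_\infty$ contains models of two different slopes. One of these slopes, say $c$, satisfies $m+nc\neq0$. Move the angle $\alpha$ of that model slightly to make it irrational. Then $m\alpha+n\beta=(m+nc)\alpha\neq0$.
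\end{enumerate}

The equation $b_0\alpha_0=v$ has a solution with $\|\alpha_0-u\|\leq1/(2b_0)$. Hence the open subset of $X$ defined by $\|\alpha-u\|<\epsilon$ and $\|\beta-v\|<\epsilon$ contains $z(\mathrm{Id},\alpha_0,b_0)$, and is not empty. By Baire's theorem, it contains a point $(T,\alpha,\beta,f)$ satisfying all the conditions above. In both cases $\beta$ is irrational. By lemma \ref{iso}, $f$ is a metric isomorphism from $T$ to $R_\beta$.
\end{proof}

\section{The metric isomorphism}\label{seciso}

\begin{proof}[Proof of lemma \ref{iso}]
1. Suppose that $(T_n,\beta_n,f_n)\to(T,\beta,f)$ and $f_n\circ T_n=f_n+\beta_n$. Put $F_n=e^{2\pi if_n}$ and $F=e^{2\pi if}$. Since $T_n$ preserves $\mu$,
\[
\|F_n\circ T_n-F\circ T\|_{L^1}\leq\|F_n-F\|_{L^1}+\|F\circ T_n-F\circ T\|_{L^1}.
\]
The last term tends to $0$ for every continuous function $F$, and so, by density, for every $F\in L^1$. Passing to the limit gives $F\circ T=e^{2\pi i\beta}F$.

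2. For each continuous $\chi$, the map $f\mapsto\int|\iota-\chi\circ f|\,d\mu$ is continuous, by bounded convergence. An infimum of continuous functions is upper semicontinuous.

3. Since $\cE(f)=0$, there are $\chi_n$ such that $\chi_n\circ f\to\iota$ at every point of a Borel set $E$ of full measure. As $\iota$ is injective, $f$ is injective on $E$. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section 15.A]{Ke}. The measure $f_*\mu$ is invariant under the irrational rotation $R_\beta$, so it is Lebesgue measure. Thus $f$ is an isomorphism of measure spaces modulo null sets, and $f\circ T=R_\beta\circ f$.
\end{proof}

\section{The conjugacies}\label{secconj}

We now prove lemma \ref{conj}. Let $\cG_q$ be the set of invertible measure-preserving maps $G$ of $Q$, modulo null sets, with the following property: for every $\delta>0$, some $h\in\cH$ commuting with $S_{1/q}$ equals $G$ outside a set of measure less than $\delta$.

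This set is a group. Indeed, if $h=G$ outside $E$ and $h'=G'$ outside $E'$, then $hh'=GG'$ outside $E'\cup G'^{-1}E$, and $h^{-1}=G^{-1}$ outside $GE$. It is enough to find $G\in\cG_q$ with $b\theta\circ G=g_{b,q}$ almost everywhere.

\subsection{Twists and quarter turns}

A \textit{twist} is a map $(x,s)\mapsto(x,s+\tau(x_1))$, where $\tau$ is a real step function. For $k\geq1$ and $1\leq i\leq d-1$, the \textit{quarter turn} $P_{k,i}$ changes only the coordinates $x_i$ and $s$, by
\[
\Big(x_i,\ \frac{j+y}{k}\Big)\longmapsto\Big(1-y,\ \frac{j+x_i}{k}\Big),\qquad j\in\Z/k\Z,\quad 0<y<1 .
\]
Its effect on $s$ is to keep $\fl{ks}$ and to replace $\{ks\}$ by $x_i$.

\begin{lemma}
The group $\cG_q$ contains all twists, and all quarter turns $P_{k,i}$ such that $q$ divides $k$.
\end{lemma}

\begin{proof}
For a twist, take $h(x,s)=(x,s+\kappa(x)\tau(x_1))$. Here $\kappa$ is smooth, compactly supported in $(0,1)^{d-1}$ away from the jumps of $\tau$, and equal to $1$ outside a set of small measure.

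For a quarter turn, identify the slab $j/k<s<(j+1)/k$ affinely with $(-1,1)^2\times(-1,1)^{d-2}$. The map becomes $(\xi,w)\mapsto(J\xi,w)$, where $J$ is the rotation by $\pi/2$. Let $\gamma:\T\to\R^2$ run once counterclockwise around the smooth curve $\xi_1^{2N}+\xi_2^{2N}=1$, with $\det(\gamma,\gamma')$ constant. Equal times sweep out equal areas, so $J\gamma(t)=\gamma(t+1/4)$ by symmetry. In the coordinates $\xi=r\gamma(t)$, $0<r<1$, the area element is a constant multiple of $r\,dr\,dt$. Hence, for any smooth $\kappa$ with compact support in $(0,1)\times(-1,1)^{d-2}$, the map
\[
(r,t,w)\longmapsto\big(r,\ t+\kappa(r,w)/4,\ w\big)
\]
extends by the identity to a compactly supported volume-preserving diffeomorphism of the slab. It equals $(J\xi,w)$ wherever $\kappa=1$. For $N$ large and a suitable $\kappa$, this holds outside a set of arbitrarily small measure. Using the same map in all $k$ slabs gives an element of $\cH$ that commutes with $S_{1/k}$, and so with $S_{1/q}$.
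\end{proof}

\subsection{Construction in dimension 2}

Choose an integer $a$ with $ab\equiv1\pmod q$. Let $W$ be the twist defined by $\tau(x_1)=-a\fl{b(1-x_1)}/q$, and let
\[
C=P_{q,1}^{-1}\,W\,P_{q,1}\in\cG_q .
\]
Write $s=(j+y)/q$, with $j=\fl{qs}$. After $P_{q,1}$, the first coordinate is $1-y$, so $W$ adds $-a\fl{by}$ to $j$. Then $P_{q,1}^{-1}$ restores $x_1$ and $y$. Thus $C(x,s)=(x,s-a\fl{by}/q)$, and in $\T$ we have
\begin{equation}\label{eqC}
b\theta\big(C(x,s)\big)=\frac{bj+by-\fl{by}}{q}=\frac{b\fl{qs}+\{bqs\}}{q}.
\end{equation}
This computation is valid in every dimension.

If $d=2$, let $D=P_{bq,1}\in\cG_q$. This map keeps $\fl{bqs}$, hence also $\fl{qs}$, and it replaces $\{bqs\}$ by $x_1=\psi_q(x)$. By \eqref{eqC}, $b\theta\circ C\circ D=g_{b,q}$.

\subsection{Construction in higher dimensions}

In general, let
\[
D=P_{bq^{d-1},\,d-1}\circ\dots\circ P_{bq^2,\,2}\circ P_{bq,\,1}\in\cG_q .
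\]
After the first $i$ factors have acted on $(x,s)$, the coordinates $x_{i+1},\dots,x_{d-1}$ are unchanged, and the last coordinate is
\[
s_i=\frac1{bq}\Big(\fl{bqs}+\sum_{l=1}^{i-1}\frac{\fl{qx_l}}{q^l}+\frac{x_i}{q^{i-1}}\Big).
\]
This follows by induction on $i$: the number $bq^{i+1}s_i$ is an integer plus $qx_i$, and the next factor replaces its fractional part $\{qx_i\}$ by $x_{i+1}$.

Taking $i=d-1$, we see that $D$ keeps $\fl{bqs}$ and replaces $\{bqs\}$ by $\psi_q(x)$. By \eqref{eqC}, $b\theta\circ C\circ D=g_{b,q}$ again. This proves lemma \ref{conj}, and completes the proof of theorem \ref{main}. \qed

\subsection{Tangency on the boundary. The rotation set in dimension 2}

\begin{proof}[Proof of theorem \ref{product}]
For a model, $T=S_\alpha$ near $\partial M$. Equality of all the derivatives of $T$ and $S_\alpha$ on $\partial M$ is a closed condition, so it holds at every point of the space $X$ of subsection \ref{baire}.
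\end{proof}

\begin{proof}[Proof of corollary \ref{annulus}]
At every point of $X$, the map $T$ preserves the orientation and each boundary circle, so it is isotopic to the identity. Let $\tilde T$ be a lift to $[0,1]\times\R$, and let $\tilde\theta$ be the second coordinate there. The displacement $\Delta_n=\tilde\theta\circ\tilde T^n-\tilde\theta$ is a continuous function on $M$. Its oscillation $\omega_n(T)=\max\Delta_n-\min\Delta_n$ is independent of the lift, continuous in $T$, and subadditive in $n$. Therefore
\[
\omega(T)=\lim_{n\to\infty}\frac{\omega_n(T)}{n}=\inf_n\frac{\omega_n(T)}{n}
\]
is upper semicontinuous.

For a model, $T^n=H^{-1}S_{n\alpha}H$, and a lift of $H$ has bounded displacement. So $\omega_n(T)$ is bounded, and $\omega(T)=0$. Hence $\omega(T)=0$ on a dense $G_\delta$ subset of $X$, and we add this condition to (a)--(d). On $\{0\}\times\T$ we have $\Delta_n=n\tilde\alpha$ for a lift $\tilde\alpha$ of $\alpha$. It follows that $\Delta_n/n\to\tilde\alpha$ uniformly on $M$, so the rotation set of $T$ is $\{\alpha\}$.
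\end{proof}

\subsection{Extension to actions with a finite kernel}\label{kernel}

The definition of an effective action in \cite{B} only asks that almost every point be moved by some $S_t$. The kernel may then have finite order $k>1$. In that case $S_t=\hat S_{kt}$, where $\hat S$ is effective in our sense. Apply theorem \ref{main} to $\hat S$ and $(ku,v)$ to obtain $\hat\alpha$, $\beta$ and $T$. Then choose $\alpha$ within $\epsilon$ of $u$ such that $k\alpha=\hat\alpha$. We have $S_\alpha=\hat S_{\hat\alpha}$, so $T\in\overline{\cA_\alpha}$. The Liouville property and conditions (i) and (ii) pass from $\hat\alpha$ to $\alpha$. Theorem \ref{main} therefore holds for these actions too.

\end{document}
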